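\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pol}{\mathrm{pol}}

\begin{document}
\title{On the realization of homology classes by manifolds with torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the rational Steenrod problem for manifolds with torus
actions, in the optimal range determined by the geometric dimension
of the fundamental group. If $\pi_1(X)$ has a classifying space of
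dimension $c<n$, then a multiple of every class in $H_n(X;\Q)$ is
represented by a closed manifold with a locally standard action of a
torus of rank (Theorem \ref{thm:main})
$$\left\lceil\frac{n-c}{2}\right\rceil .$$
This rank cannot be increased (Theorem \ref{thm:sharp}). The circles
are produced one at a time, by a gluing theorem and a localization
calculation on abelian covers of free loop spaces.

As an application, every closed simply connected manifold of even
dimension receives a map of non-zero degree from a torus manifold.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $X$ be a connected CW complex, and write $T^k=(S^1)^k$. Manifolds
and actions are smooth. Homology and cohomology have rational
coefficients unless others are displayed.

\begin{defn}
An action of $T^k$ is \textbf{locally standard} if every isotropy
group $H$ is a torus, and its representation normal to the orbit is
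the sum of a trivial representation and $\dim H$ complex lines whose
characters form a basis of $\operatorname{Hom}(H,S^1)$.

A closed connected oriented manifold $M$ \textbf{dominates} another
one, $N$, of the same dimension if there is a map $M\to N$ of non-zero
degree.
\end{defn}

\begin{rem}
A locally standard action is free on a dense open set, so it is
effective on each component.
\end{rem}

By Thom's solution of Steenrod's problem \cite{Thom}, every class in
$H_n(X)$ has a non-zero multiple of the form $f_*[M]$, where $M$ is a
closed oriented manifold. We ask how large a torus can be made to act
effectively on $M$. When $X$ is a manifold, this asks how symmetric a
manifold dominating $X$ can be.

The fundamental group imposes restrictions \cite{BH,Yano}. For example,
a manifold with a non-trivial circle action has zero simplicial
volume, so it dominates no hyperbolic manifold.

\begin{defn}
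A group has \textbf{virtual dimension} at most $c$ if some subgroup of
finite index has a classifying space which is a simplicial complex of
dimension at most $c$. Finite groups have virtual dimension $0$.
\end{defn}

Our main result is proved in Section \ref{sec:main}:

\begin{thm}\label{thm:main}
Suppose that $\pi_1(X)$ has virtual dimension at most $c$. Let
$k\geq1$ and
$$n\geq c+2k-1.$$
Then every class in $H_n(X)$ has a non-zero multiple of the form
$f_*[M]$, where $M$ is a closed oriented $n$-manifold, possibly
disconnected, with a locally standard action of $T^k$.

In particular, a closed connected oriented $n$-manifold whose
fundamental group has virtual dimension at most $c<n$ is dominated by
a manifold with an effective action of a torus of rank
$\lceil (n-c)/2\rceil$.
\end{thm}

In Section \ref{sec:sharp} we show that the range is optimal:

\begin{thm}\label{thm:sharp}
Let $n\geq4$ and $0\leq c\leq n-2$. There is a closed connected
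oriented $n$-manifold $N$, whose fundamental group has a
$c$-dimensional classifying space, such that no manifold dominating
$N$ has an effective action of a torus of rank greater than
$\lceil (n-c)/2\rceil$.
\end{thm}

Recall that a \textbf{torus manifold} is a closed connected oriented
$2m$-manifold with an effective action of $T^m$ that has a fixed point
\cite{HM}.

\begin{cor}\label{cor:torus}
Every closed connected oriented manifold of positive even dimension
with finite fundamental group is dominated by a locally standard torus
manifold.
\end{cor}

\begin{rem}
The closest published results that we know concern low dimensions.
Rationally inessential $3$-manifolds are dominated by circle bundles
\cite{KN}, simply connected $4$-manifolds by products of $T^2$ with a
surface \cite{KL}, and simply connected $5$-manifolds by products with
a circle \cite{Neo}. Theorem \ref{thm:main} gives the optimal torus
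symmetry in every dimension. It gives neither a product nor a bound on
the degree. In particular, it does not answer the question in
\cite{KL} of whether every manifold with finite fundamental group is
dominated by a product.

There are also related results in toric topology. Complex bordism
classes in dimension greater than $2$ have quasitoric representatives
\cite{BPR}. Multiples of all homology classes are represented by
finite covers of certain small covers, the real analogues of
quasitoric manifolds \cite{Gai}. Every Poincar\'e duality algebra
generated in degree two is the algebra of a multi-fan \cite{AM};
compare Corollary \ref{cor:PD}.
\end{rem}

\subsection*{Plan of the paper}
The orbit space of a locally standard action has corners, so we work
with cubical diagrams of spaces. In Section \ref{sec:cubes} we attach
to such a diagram a diagram of loop spaces, and we state a gluing
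theorem which adds one circle to the acting torus.

In Section \ref{sec:calc} we show that the gluing theorem applies to
every class whose degree exceeds the dimension of the cube. This is
the main step. It starts from Goodwillie's theorem on free loop spaces
\cite{Good}. To iterate the construction we have to stay among simply
connected spaces, and this forces us to pass to covers of the loop
spaces.

Sections \ref{sec:main} and \ref{sec:sharp} contain the proofs of the
two theorems. The gluing theorem is proved in Appendix
\ref{app:gluing}, and Corollary \ref{cor:torus} in Appendix
\ref{app:special}.

\section{Cubes and the gluing theorem}\label{sec:cubes}
A \textbf{$j$-cube} $\bY$ is a strictly commutative diagram of spaces
$Y_I$, indexed by the subsets $I\subset\{1,\dots,j\}$, with maps
$Y_J\to Y_I$ for $I\subset J$. Its homology $H_*(\bY)$ is that of the
total complex
$$\bigoplus_I C_{*-|I|}(Y_I)$$
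of singular chains, and its cohomology is the dual. If the $Y_I$ are
the intersections of open subsets $Y_{\{i\}}\subset Y_\emptyset$, the
Mayer--Vietoris sequence gives
\begin{equation}\label{equ:relative}
H_*(\bY)=H_*\Big(Y_\emptyset,\bigcup_i Y_{\{i\}}\Big).
\end{equation}
We call $\bY$ \textbf{simple} if every path component of every $Y_I$
is simply connected, and \textbf{finite} if every $Y_I$ is a finite CW
complex.

Following \cite{Jan}, a \textbf{$\langle j\rangle$-manifold} is a
manifold with corners $Q$ together with closed subsets
$Q_1,\dots,Q_j$, possibly empty, with the following property. A point
which lies in $Q_i$ exactly for $i\in I$ is the origin of a chart
$[0,\infty)^I\times\mathbb R^{d-|I|}$ in which $Q_i=\{t_i=0\}$. The
intersections $Q_I=\bigcap_{i\in I}Q_i$, with $Q_\emptyset=Q$, form a
$j$-cube. Formula (\ref{equ:relative}) holds for it by the existence
of collars. So if $Q$ is compact and oriented, a map of cubes
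$g:Q\to\bY$ defines a class $g_*[Q]\in H_d(\bY)$.

\begin{defn}\label{defn:toric}
A class in $H_d(\bY)$ is \textbf{$k$-toric} if a non-zero multiple of
it equals $g_*[Q]$, where $Q$ is a compact oriented
$\langle j\rangle$-manifold with a locally standard action of $T^k$,
and
\begin{enumerate}
\item[(a)] $g^*H^2(Y_\emptyset;\Z)$ lies in the image of
$H^2_{T^k}(Q;\Z)\to H^2(Q;\Z)$;
\item[(b)] for every $q\in Q$, the map $T^k\to Y_\emptyset$,
$t\mapsto g(tq)$, is null-homotopic.
\end{enumerate}
\end{defn}
Maps of cubes take $k$-toric classes to $k$-toric classes.

\begin{lem}\label{lem:basic}
Let $\bY$ be a simple $j$-cube and let $\alpha\in H_d(\bY)$.
\begin{enumerate}
\item[(i)] $\alpha$ is the image of a class under a map from a finite
simple $j$-cube.
\item[(ii)] $\alpha$ is $0$-toric.
\end{enumerate}
\end{lem}
\textsc{Proof:} (i) Choose a cycle representing $\alpha$. We construct
finite simplicial sets $W_I\to\operatorname{Sing}Y_I$ by descending
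induction on $|I|$. Take a finite subcomplex of
$\operatorname{Sing}Y_I$ which contains the $I$-th component of the
cycle and the images of all $W_J$ with $J\supsetneq I$. Attach
finitely many triangulated discs to kill the fundamental groups of its
components. Since $\bY$ is simple, this can be done so that the map to
$\operatorname{Sing}Y_I$ extends. The geometric realizations form the
required cube.

(ii) We may assume that $\bY$ is finite. Form the iterated mapping
cylinder
$$U=\Big(\bigsqcup_J Y_J\times[0,1]^J\Big)\Big/\sim,$$
where a point with $t_i=0$ is identified with its image in
$Y_{J\setminus\{i\}}\times[0,1]^{J\setminus\{i\}}$. The open sets
$U_I=\{t_i>0\text{ for }i\in I\}$ form a cube, and the projections
$U_I\to Y_I$ are compatible homotopy equivalences.

By (\ref{equ:relative}) and Thom's theorem for pairs, a non-zero
multiple of $\alpha$ is represented by a compact oriented manifold
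$$h:(N,\partial N)\to\Big(U,\bigcup_iU_{\{i\}}\Big).$$
Choose smooth functions $\phi_i\geq0$ on $N$, supported in
$h^{-1}(U_{\{i\}})$, with $\max_i\phi_i>1$ on $\partial N$. For
generic $c_i\in(0,1)$, the set $Q=\{\phi_i\leq c_i\text{ for all }i\}$
is a $\langle j\rangle$-manifold with $Q_i=Q\cap\{\phi_i=c_i\}$. We
have $h(Q_I)\subset U_I$, and $h$ sends $N\setminus Q$ into
$\bigcup_iU_{\{i\}}$. Hence $Q$ represents the same class as $N$. \qed

\medskip
Now let $Y$ be a CW complex with simply connected components, let
$\Lambda Y$ be its free loop space, and let $\iota:H_2(Y;\Z)\to A$ be
a homomorphism to an abelian group. Let $\widetilde\Lambda(Y;A)$ be
the space of triples $(\gamma,w,a)$, where $w:D^2\to Y$ has boundary
loop $\gamma$ and $a\in A$, modulo the relation
$$(\gamma,w,a)\sim(\gamma,w',a+\iota[w-w']).$$
This is a principal $A$-covering of $\Lambda Y$. The circle acts on it
by rotating $\gamma$ and $w$, and this action commutes with $A$.
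Constant loops with constant discs form a fixed subspace $Y\times A$.
We put
$$F(Y;A)=Y\times A\times\CP^\infty\ \subset\
L(Y;A)=\widetilde\Lambda(Y;A)\times_{S^1}S^\infty .$$
We write $u$ for a generator of $H^2(\CP^\infty;\Z)$ and for its
pullbacks.

Let $\bY$ be a finite simple $j$-cube. We define
$$\Pi_I=H_2(Y_I;\Z),\qquad A_I=\prod_{J\subset I}\Pi_J,\qquad
A=A_{\{1,\dots,j\}}.$$
The maps of the cube give injections $\iota_I:\Pi_I\to A_I$ which are
compatible with the projections between the groups $A_I$. So we get
two $j$-cubes $\bF\subset\bL$ and a projection $p:\bF\to\bY$, where
$$F_I=F(Y_I;A_I),\qquad L_I=L(Y_I;A_I).$$
The group $A$ acts on both cubes through its quotients $A_I$. We
combine them into a $(j+1)$-cube $\bY'$ by setting
$$Y'_I=L_I,\qquad Y'_{I\cup\{j+1\}}=F_I
\qquad\text{for }I\subset\{1,\dots,j\}.$$
Thus $H_*(\bY')=H_*(\bL,\bF)$.

For a component $Y^0$ of $Y_I$ we have
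$\pi_1(\Lambda Y^0)=\pi_2(Y^0)$, and this group injects into $A_I$.
Hence the components of $L_I$ are simply connected, and
\emph{$\bY'$ is again simple}.

\begin{rem}
We use $A_I$ instead of $\Pi_I$ so that a single finitely generated
group acts on the whole diagram, with finitely many orbits of
components. This lets us apply the Artin--Rees lemma in Section
\ref{sec:calc}.
\end{rem}

\begin{thm}[Gluing]\label{thm:gluing}
Let $\bY$ be a finite simple $j$-cube. There is a homomorphism
$$\sigma:H_{d-1}(\bY')\to H_d(\bY)$$
with the following properties.
\begin{enumerate}
\item[(i)] Its image contains
$p_*\ker\big(H_d(\bF)\to H_d(\bL)\big)$.
\item[(ii)] It takes $k$-toric classes to $(k+1)$-toric classes.
\end{enumerate}
\end{thm}
We postpone the proof to Appendix \ref{app:gluing}.

\section{Calculations}\label{sec:calc}
In this section $\bY$ is a finite simple $j$-cube. Our goal is the
following:

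\begin{prop}\label{prop:key}
If $d>j$, then
$$p_*\ker\big(H_d(\bF)\to H_d(\bL)\big)=H_d(\bY).$$
\end{prop}

\subsection{Polynomial classes}
Let $R=\Q[A]$, which is a Noetherian ring, and let $\fm$ be its
augmentation ideal. An element of an $R$-module is
\textbf{polynomial} if it is killed by a power of $\fm$. We denote the
submodule of such elements by the subscript $\pol$. The polynomial
elements among the functions $A_I\to\Q$ are the usual polynomials in
the linear functions $x\in A_I^*=\operatorname{Hom}(A_I,\Q)$. We write
$\operatorname{Pol}(A_I)$ for this algebra.

For a finitely generated $R$-module $H$, put
$$H^\circ=\operatorname{Hom}_\Q(H,\Q)_\pol=\bigcup_m(H/\fm^mH)^*.$$

\begin{lem}\label{lem:AR}
\begin{enumerate}
\item[(i)] The functor $H\mapsto H^\circ$ is exact on finitely
generated $R$-modules.
\item[(ii)] Let $W\to\overline W$ be a principal $A_I$-covering such
that each $H_q(W)$ is finitely generated over $R_I=\Q[A_I]$. Then
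naturally
$$H^q(W)_\pol=\varinjlim_m
H^q\big(\overline W;(R_I/\fm^mR_I)^*\big).$$
\end{enumerate}
\end{lem}
\textsc{Proof:} (i) Left exactness is clear. Let $H'\subset H$, and
take a functional on $H'$ which vanishes on $\fm^mH'$. By the
Artin--Rees lemma it vanishes on $H'\cap\fm^{m'}H$ for some $m'$. So
it extends to a functional on $H/\fm^{m'}H$.

(ii) The singular complex of $W$ is a complex of free $R_I$-modules
with finitely generated homology in each degree. It is therefore
homotopy equivalent to a complex $C$ of finitely generated free
modules. The right hand side is $H^q(C^\circ)$, which equals
$H_q(C)^\circ$ by (i). \qed

\medskip
The components of $F_I$ and $L_I$ are simply connected and have
finitely generated homotopy groups. They fall into finitely many
$A$-orbits. So the homology groups of these spaces, and of the cubes
$\bF$ and $\bL$, are finitely generated over $R$.

\begin{rem}\label{rem:five}
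Filter the total complex of one of these cubes by $|I|$. By Lemma
\ref{lem:AR}(i), the resulting long exact cohomology sequences remain
exact after taking polynomial parts. They are linear over $\Q[u]$, so
they also remain exact after inverting $u$. We can therefore use the
five lemma to check isomorphisms on polynomial cohomology one index
$I$ at a time.
\end{rem}

\subsection{Calculations via localization}
We first treat Eilenberg--MacLane spaces. The formula in the next
lemma is familiar from Givental's description of equivariant Floer
theory \cite{Giv}.

\begin{lem}\label{lem:EM}
Let $\Pi$ be a finitely generated abelian group, let $K=K(\Pi,2)$, and
take $\iota$ to be the identity. There are classes
$\hat x\in H^2(L(K;\Pi))$, depending linearly on $x\in\Pi^*=H^2(K)$,
which identify $H^*(L(K;\Pi))$ with
$\operatorname{Sym}(\Pi^*)\otimes\Q[u]$. For the appropriate choice of
the sign of $u$, we have
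\begin{equation}\label{equ:weights}
\hat x|_{K\times\{a\}\times\CP^\infty}=x+x(a)u .
\end{equation}
Every class in $H^*(L(K;\Pi))$ is polynomial for the action of $\Pi$.
\end{lem}
\textsc{Proof:} The fiber of the evaluation map
$\widetilde\Lambda(K;\Pi)\to K$ is the universal cover of $\Omega K$,
which is contractible. Hence the inclusion of
$K\times\{0\}\times\CP^\infty$ in $L(K;\Pi)$ is a weak equivalence. We
let $\hat x$ be the class which restricts to $x$ there. Its
restriction to $K\times\{a\}\times\CP^\infty$ has the form $x+c(a)u$.

Represent $a$ by $w:\CP^1\to K$. Send $z\in\mathbb C$ to the loop
$t\mapsto w(tz)$, with the disc $\zeta\mapsto w(\zeta z)$ and the
label $0$. This extends to an equivariant map
$\CP^1\to\widetilde\Lambda(K;\Pi)$, which takes the two poles to
constant loops with labels $0$ and $a$. Its composite with evaluation
is $w$, so the pullback of $\hat x$ has integral $x(a)$. The
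localization formula on $\CP^1$ gives $c(a)=\pm x(a)$, with a
universal sign. This proves (\ref{equ:weights}).

It follows that translation by $a$ sends $\hat x$ to $\hat x+x(a)u$,
which gives the last statement. \qed

\medskip
For each $J$, choose a map $\kappa_J:Y_J\to K(\Pi_J,2)$ which induces
the identity on $H_2(-;\Z)$. The spaces
$$K_I=\pi_0(Y_I)\times\prod_{J\subset I}K(\Pi_J,2)$$
form a cube. The composites $Y_I\to Y_J\to K(\Pi_J,2)$ define a strict
map from $\bY$ to this cube. Each component of $K_I$ is a $K(A_I,2)$.
So we obtain a cube $\bL^K$, with $L^K_I=L(K_I;A_I)$, and an
$A$-equivariant map $\bL\to\bL^K$ over $\CP^\infty$.

We use the following theorem of Goodwillie \cite{Good}: if $Y$ is
simply connected and of finite type, then
\begin{equation}\label{equ:goodwillie}
H^*(\Lambda Y\times_{S^1}S^\infty)[u^{-1}]=\Q[u,u^{-1}].
\end{equation}

\begin{lem}\label{lem:localization}
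The map $\bL\to\bL^K$ induces an isomorphism
$$H^*(\bL^K)[u^{-1}]\cong H^*(\bL)_\pol[u^{-1}].$$
\end{lem}
\textsc{Proof:} By Lemma \ref{lem:EM}, all of $H^*(L_I^K)$ is
polynomial, and hence so is all of $H^*(\bL^K)$. By Remark
\ref{rem:five} it is enough to treat a single index $I$. Consider the
map of quotients
$$L_I/A_I=\Lambda Y_I\times_{S^1}S^\infty\longrightarrow
\Lambda K_I\times_{S^1}S^\infty=L^K_I/A_I.$$
It is a bijection on components. By (\ref{equ:goodwillie}), it is an
isomorphism on cohomology with $u$ inverted.

The local system $(R_I/\fm^mR_I)^*$ has a finite filtration whose
quotients are trivial of finite rank. By the five lemma, the map is
also an isomorphism on cohomology with these coefficients, after
inverting $u$. Now pass to the direct limit over $m$ and apply Lemma
\ref{lem:AR}(ii). \qed

\subsection{Calculations on the constant loops}
Let $\Omega(-)$ denote Sullivan's commutative algebra of rational
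polynomial forms on singular simplices \cite[\S10]{FHT}. It is
naturally quasi-isomorphic to singular cochains, and restriction to a
subspace is surjective.

Fix a closed form representing $u$ on $\CP^\infty$, and denote it also
by $u$. For each $J$ choose closed forms
$$\omega_x\in\Omega^2(K(\Pi_J,2)),\qquad
\hat\omega_x\in\Omega^2\big(L(K(\Pi_J,2);\Pi_J)\big),$$
depending linearly on $x\in\Pi_J^*$ and representing $x$ and $\hat x$.
By the surjectivity of restriction, we can change $\hat\omega_x$ by an
exact form so that (\ref{equ:weights}) holds for the forms themselves.

Since $A_I^*=\bigoplus_{J\subset I}\Pi_J^*$, pullback gives forms
$\omega_x$ on $Y_I$ and $\hat\omega_x$ on $L^K_I$ for every
$x\in A_I^*$. They are strictly compatible with the maps of the cubes.
We define two diagrams of commutative differential graded algebras:
\begin{align*}
S_I&=H^0(Y_I)\otimes\operatorname{Sym}(A_I^*)\otimes\Q[u],\\
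B_I&=\Omega(Y_I)\otimes\operatorname{Pol}(A_I)\otimes\Q[u].
\end{align*}
In $S_I$ the differential is zero, and the generator corresponding to
$x\in A_I^*$ has degree $2$ and is written $\hat x$. In $B_I$ the
corresponding linear function has degree $0$ and is written $\ell_x$.
Our choices give a strictly commutative square, natural in $I$:
\begin{equation}\label{equ:square}
\begin{CD}
S_I @>{\hat x\,\mapsto\,\hat\omega_x}>> \Omega(L^K_I)\\
@V{\rho}VV @VVV\\
B_I @>>> \Omega(F_I),
\end{CD}
\qquad\qquad \rho(\hat x)=\omega_x+\ell_xu .
\end{equation}

The top map is a quasi-isomorphism by Lemma \ref{lem:EM}. The bottom
map is $A$-equivariant, and every element of $B_I$ is polynomial. In
each degree, $H^*(F_I)$ is the space of functions from $A_I$ to a
finite dimensional vector space, so the bottom map identifies
$H^*(B_I)$ with $H^*(F_I)_\pol$. By Remark \ref{rem:five}, the total
complexes satisfy
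\begin{equation}\label{equ:models}
H^*(\mathbf S)\cong H^*(\bL^K),\qquad
H^*(\mathbf B)\cong H^*(\bF)_\pol .
\end{equation}

\medskip
\noindent\textsc{Proof of Proposition \ref{prop:key}:} Let
$\theta\in H^d(\bY)$ vanish on the left hand side of the asserted
equality. We must show that $\theta=0$.

The class $p^*\theta$ is $A$-invariant, hence polynomial, and it
vanishes on the kernel of $H_d(\bF)\to H_d(\bL)$. By Lemma
\ref{lem:AR}(i), it is the restriction of a class in $H^d(\bL)_\pol$.
By Lemma \ref{lem:localization}, there is an $e\geq0$ such that
$u^ep^*\theta$ is pulled back from $H^*(\bL^K)$. By (\ref{equ:square})
and (\ref{equ:models}), this means that
\begin{equation}\label{equ:theta}
u^e\theta=\rho(\eta)\quad\text{in }H^*(\mathbf B)
\end{equation}
for some $\eta\in H^*(\mathbf S)$.

Define a homomorphism of $\Omega(Y_I)[u]$-algebras by
$$\varepsilon:B_I\to\Omega(Y_I)[u,u^{-1}],\qquad
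\varepsilon(\ell_x)=-u^{-1}\omega_x .$$
It is a chain map because $\omega_x$ is closed, and it is natural in
$I$. We have $\varepsilon\rho(\hat x)=0$. So $\varepsilon\rho$ takes
values in the subalgebra $H^0(Y_I)[u]$, where $H^0(Y_I)$ is regarded
as the space of locally constant functions.

Apply $\varepsilon$ to (\ref{equ:theta}) and take the coefficient of
$u^e$. We find that $\theta$ is represented by a cocycle in the total
complex of the diagram $I\mapsto H^0(Y_I)$. That complex is
concentrated in degrees $0,\dots,j$. Since $d>j$, we get $\theta=0$.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We first prove the version for cubes.

\begin{prop}\label{prop:cubes}
Let $\bY$ be a simple $j$-cube and let $k\geq0$. If $d\geq j+2k-1$,
then every class in $H_d(\bY)$ is $k$-toric.
\end{prop}
\textsc{Proof:} We use induction on $k$, for all $j$ and $d$ at once.
The case $k=0$ is Lemma \ref{lem:basic}(ii).

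Let $k\geq1$ and $\alpha\in H_d(\bY)$. By Lemma \ref{lem:basic}(i) we
may assume that $\bY$ is finite. Since $d>j$, Proposition
\ref{prop:key} and Theorem \ref{thm:gluing}(i) give
$\alpha=\sigma(\alpha')$ for some $\alpha'\in H_{d-1}(\bY')$. The
$(j+1)$-cube $\bY'$ is simple, and
$$d-1\geq(j+1)+2(k-1)-1.$$
So $\alpha'$ is $(k-1)$-toric by induction, and $\alpha$ is $k$-toric
by Theorem \ref{thm:gluing}(ii). \qed

\medskip
Now let $X$ be as in the theorem. A finite covering is surjective on
rational homology. So we may assume that $\pi=\pi_1(X)$ has a
simplicial classifying space $P$ of dimension at most $c$. We replace
$X$ by the homotopy equivalent space
$\widetilde X\times_\pi\widetilde P$, which is a bundle over $P$ with
simply connected fiber.

For $i=1,\dots,c+1$, let $V_i\subset P$ be the union of the open
stars, in the barycentric subdivision, of the barycenters of the
$(i-1)$-simplices. These sets cover $P$, and all their intersections
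have contractible components. For $I\neq\emptyset$, let
$Y_I\subset X$ be the preimage of $\bigcap_{i\in I}V_i$, and let
$Y_\emptyset$ be a point. This is a simple $(c+1)$-cube. Since
$n\geq1$, the Mayer--Vietoris sequence gives
$$H_{n+1}(\bY)\cong H_n(X).$$

We have $n+1\geq(c+1)+2k-1$. By Proposition \ref{prop:cubes}, a
non-zero multiple of any given class is represented by a map
$g:Q\to\bY$, where $Q$ has dimension $n+1$ and carries a locally
standard action of $T^k$. The maps $Q_i\to Y_{\{i\}}\subset X$ agree
on overlaps. They define a map $f:\partial Q\to X$, and
$f_*[\partial Q]$ corresponds to $\pm g_*[Q]$ under the isomorphism
above.

Rounding the corners by means of invariant collars makes $\partial Q$
a closed oriented smooth $T^k$-manifold $M$. The isotropy groups act
trivially in the collar directions, so the action on $M$ is locally
standard. This proves the first statement. For the second, apply the
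first to the fundamental class, and keep a component of $M$ on which
the degree is non-zero. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
The obstruction is a cup length estimate for the fibers of a map, of
the kind used by Gromov in \cite{Gro}.

\begin{lem}\label{lem:ideal}
Suppose that $T^k$ acts effectively on a closed connected $n$-manifold
$M$. Then $H^*(M)$ has a graded ideal $\mathcal J$ of codimension at
most $2^k$ such that $\mathcal J^{\,n-k+1}=0$.
\end{lem}
\textsc{Proof:} All orbit maps $T^k\to M$ are homotopic. Let
$\mathcal J$ be the kernel of the induced map $H^*(M)\to H^*(T^k)$.
For a closed subgroup $H$, the map $H^*(T^k/H)\to H^*(T^k)$ is
injective. So $\mathcal J$ restricts to zero on every orbit, and hence
on an invariant tubular neighborhood of it.

The images of these neighborhoods cover $M/T^k$, which has dimension
$n-k$. This cover has a refinement consisting of $n-k+1$ families of
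pairwise disjoint open sets. Therefore $M$ is covered by $n-k+1$ open
sets, on each of which $\mathcal J$ vanishes. The lemma follows from
the relative cup product. \qed

\medskip
Put $m=\lfloor(n-c)/2\rfloor$ and $l=c+m$. Our assumptions give
$m\geq1$ and $l\geq2$. Let
$$N_0=\begin{cases}T^c\times\CP^m&\text{if }n-c=2m,\\
T^c\times\CP^{m-1}\times S^3&\text{if }n-c=2m+1.\end{cases}$$
The top class of $N_0$ is a product $z_1\cdots z_l$ of classes of
positive degree. Let $N$ be the connected sum of $b=2^{n+2}$ copies of
$N_0$. A wedge of $b$ copies of $T^c$ is a classifying space for
$\pi_1(N)$.

For $v\in\Q^b$, let $z_s(v)\in H^*(N)$ be the linear combination of
the $b$ copies of $z_s$ with coefficients $v$. Then
\begin{equation}\label{equ:form}
\int_N z_1(v_1)\cdots z_l(v_l)=\sum_{a=1}^b v_{1,a}\cdots v_{l,a}.
\end{equation}
Suppose that $f:M\to N$ has non-zero degree and that $T^k$ acts
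effectively on $M$. The subspaces
$$W_s=\{v\in\Q^b: f^*z_s(v)\in\mathcal J\}$$
have codimension at most $2^n$.

We claim that (\ref{equ:form}) does not vanish on
$W_1\times\dots\times W_l$. The codimensions of the graded pieces of
$\mathcal J$ add up to at most $2^n$. We take $z_1,\dots,z_c$ to be a
basis of $H^1(T^c)$, and the remaining $z_s$ to be the generators of
degree $2$ and $3$, with repetitions. The distinct classes among the
$z_s$ are then linearly independent. Let $\mathcal A$ be the set of
indices $a$ such that the $a$-th coordinate vanishes identically on
some $W_s$.

Each $W_s$ contributes at most $2^n$ indices to $\mathcal A$. The $c$
classes of degree one contribute at most $k\leq n$ indices each, the
class of degree two at most $\binom n2$, and the class of degree three
at most $\binom n3$. Hence
$$|\mathcal A|\leq n^2+\tbinom n2+\tbinom n3<2^{n+1}.$$
For $s\geq3$, choose $v_s\in W_s$ whose coordinates outside
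$\mathcal A$ are all non-zero. Then (\ref{equ:form}) is a bilinear
form in $(v_1,v_2)$ of rank greater than $b-2^{n+1}$. Its restriction
to $W_1\times W_2$ has rank greater than $b-2^{n+1}-2\cdot2^n=0$,
which proves the claim.

Since $f$ has non-zero degree, it follows that $\mathcal J^{\,l}\neq0$.
Lemma \ref{lem:ideal} now gives
$$k\leq n-l=\left\lceil\frac{n-c}{2}\right\rceil .$$
\qed

\appendix
\section{Proof of the gluing theorem}\label{app:gluing}
Consider the principal circle bundles
$$E_I=\widetilde\Lambda(Y_I;A_I)\times S^\infty\to L_I,$$
and let $D_I\to L_I$ be the associated disc bundles. Put
$$Z_I=E_I\cup D_I|_{F_I}\subset D_I .$$
We define $\operatorname{ev}:Z_I\to Y_I$ to be evaluation of the loop
at $1$ on $E_I$, and to be the projection $D_I|_{F_I}\to F_I\to Y_I$
on the second piece. The two definitions agree on the overlap, where
the loops are constant. All of this is natural in $I$.

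Cap product with a Thom cocycle pulled back from $\CP^\infty$ gives an
isomorphism $H_{d+1}(\mathbf D,\mathbf Z)\cong H_{d-1}(\bL,\bF)$. We
define $\sigma$ as the composite
$$H_{d-1}(\bY')\cong H_{d+1}(\mathbf D,\mathbf Z)
\xrightarrow{\ \partial\ }H_d(\mathbf Z)
\xrightarrow{\ \operatorname{ev}_*\ }H_d(\bY).$$

\textbf{Proof of (i).} Suppose that $\phi\in H_d(\bF)$ maps to zero in
$H_d(\bL)$. The zero section $\bF\to\mathbf Z$ takes $\phi$ to a class
which vanishes in $H_d(\mathbf D)=H_d(\bL)$. This class is therefore
in the image of $\partial$, and $\operatorname{ev}_*$ takes it to
$p_*\phi$.

\textbf{Proof of (ii).} Let $g':Q'\to\bY'$ be as in Definition
\ref{defn:toric}, where $Q'$ is a $\langle j+1\rangle$-manifold of
dimension $d-1$ with a locally standard action of $T^k$. Let $E$ and
$D$ be the pullbacks of $E_\emptyset$ and $D_\emptyset$ to $Q'$, and
write $\Sigma=Q'_{j+1}$.

A torus action lifts to a principal circle bundle if and only if the
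Euler class lies in the image of integral equivariant cohomology
\cite{HY}, and the lift can be taken smooth \cite{Mun}. By condition
(a), $E$ therefore carries a smooth action of $T=T^k\times S^1$.
Choose an invariant collar of $\Sigma$ which is compatible with the
other faces, and use it to glue
$$Q=E\cup D|_\Sigma .$$
This is a compact oriented $\langle j\rangle$-manifold of dimension
$d$ with an action of $T$. Its faces are the preimages of
$Q'_1,\dots,Q'_j$.

The action is locally standard. Indeed, take a point of $Q'$ with
isotropy group $H$ and normal weights $\chi_1,\dots,\chi_r$, and let
$\chi$ be the character of $H$ on the fiber. A point above it which is
not on the zero section has isotropy group isomorphic to $H$, with the
same normal weights. A point on the zero section has isotropy group
$H\times S^1$, with normal weights
$(\chi_1,0),\dots,(\chi_r,0),(\chi,1)$. In both cases the weights form
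a basis.

The bundle maps give a map of cubes $Q\to\mathbf Z$. Let $g:Q\to\bY$
be its composite with $\operatorname{ev}$. The Thom isomorphism takes
$[Q']$ to $[D]$. The boundary of $D$ is the union of $Q$ and of the
faces lying over $Q'_1,\dots,Q'_j$, so $\partial[D]=\pm[Q]$. By
naturality,
$$g_*[Q]=\pm\,\sigma(g'_*[Q']).$$
It remains to check the two conditions of Definition \ref{defn:toric}.

(a) Let $x\in H^2(Y_\emptyset;\Z)$. Since $H^1(L_\emptyset;\Z)=0$, the
Gysin sequence shows that $\operatorname{ev}^*x\in H^2(E_\emptyset;\Z)$
is pulled back from $L_\emptyset$. By condition (a) for $g'$, the class
$g^*x|_E$ therefore comes from a class
$$\xi\in H^2_{T^k}(Q';\Z)=H^2_T(E;\Z).$$
The pair $(Q,E)$ and the Thom isomorphism give a diagram with exact
rows and integer coefficients:
$$\begin{CD}
H^0_T(\Sigma)@>>>H^2_T(Q)@>>>H^2_T(E)@>>>H^1_T(\Sigma)\\
@VVV @VVV @VVV @VVV\\
H^0(\Sigma)@>>>H^2(Q)@>>>H^2(E)@>>>H^1(\Sigma).
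\end{CD}$$
The first vertical map is bijective, and the last one is injective
because $BT$ is simply connected. Hence $\xi$ extends to $H^2_T(Q)$.
The image of the extension in $H^2(Q)$ differs from $g^*x$ by a class
coming from $H^0(\Sigma)$, and that class lifts as well.

(b) The homotopy class of an orbit map depends only on the component
of $Q$, so we may take $q\in E$. By condition (b) for $g'$ and homotopy
lifting, the orbit map $T\to E_\emptyset$ is homotopic to a map into a
single fiber of $E_\emptyset\to L_\emptyset$. On that fiber
$\operatorname{ev}$ is a loop in $Y_\emptyset$, and this loop is
null-homotopic because $\bY$ is simple. \qed

\section{Some special cases}\label{app:special}
In the simply connected case we can also arrange for a fixed point.

\begin{thm}\label{thm:fixed}
Let $X$ be simply connected, let $m\geq2$, and let
$\theta\in H^{2m}(X)$ be non-zero. Then there are a locally standard
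torus manifold $M$ of dimension $2m$ and a map $f:M\to X$ with
$f^*\theta\neq0$.
\end{thm}
\textsc{Proof:} Regard $X$ as a $0$-cube. Apply Proposition
\ref{prop:cubes}, with $k=m$, to a class on which $\theta$ is
non-zero. Keep a component $M_0$ of the resulting manifold on which
$\theta$ has non-zero integral.

Choose a tubular neighborhood $T^m\times D^m$ of a free orbit in
$M_0$. By condition (b) of Definition \ref{defn:toric}, we can
homotope the map to be constant on it. Remove this neighborhood, and
glue in equivariantly the complement of a tubular neighborhood of a
free orbit in
$$S^{2m}\subset\mathbb C^m\oplus\mathbb R .$$
The result is a locally standard torus manifold, since the new piece
contains two fixed points. The map extends by a constant over the new
piece, so the integral of $\theta$ is unchanged. \qed

\medskip
Corollary \ref{cor:torus} follows by taking $X$ to be the universal
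cover of the given manifold. In dimension two the manifold is $S^2$,
which is itself a torus manifold.

\begin{cor}\label{cor:PD}
Let $H$ be a graded commutative Poincar\'e duality algebra over $\Q$
of formal dimension $2m\geq4$, with $H^0=\Q$ and $H^1=0$. Then $H$
embeds as a graded algebra in the cohomology of a locally standard
torus manifold of dimension $2m$.
\end{cor}
\textsc{Proof:} There is a simply connected CW complex $X$ with
$H^*(X)\cong H$ \cite[\S17]{FHT}. Apply Theorem \ref{thm:fixed} to its
top class. By Poincar\'e duality in $H$, a homomorphism which is
non-zero on the top class is injective. \qed

\end{document}
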